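\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[bookmarks=false,pdfborder={0 0 0}]{hyperref}

\def\defn#1{{\sf #1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\oW}{\overline{W}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oPhi}{\overline{\Phi}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Extended Weyl groups and Hurwitz transitivity]
{Extended Weyl groups and Hurwitz transitivity:\\
a proof from the exchange condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
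Baumeister, Wegener and Yahiatene proved that the reduced reflection
factorizations of a Coxeter transformation form a single Hurwitz orbit in
every extended Weyl group of domestic or wild type, and in the hyperbolic
cover of every extended Weyl group. We give a short proof that uses only the
strong exchange condition and the basic properties of the geometric
representation of a Coxeter group. It needs neither an earlier transitivity
theorem nor the theory of reflection subgroups. The same argument determines
the reflection length of a Coxeter transformation, and it does not require
the underlying diagram to be a star.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \defn{extended Weyl group} is the reflection group obtained from a
star-shaped Dynkin diagram by doubling the central vertex. It is of
\defn{domestic}, \defn{tubular} or \defn{wild} type according to the
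signature of its bilinear form. The domestic groups are the irreducible
simply laced affine Weyl groups, and the tubular ones are elliptic Weyl
groups. Each extended Weyl group contains \defn{Coxeter transformations},
which are certain products of all the simple reflections.

The braid group acts by \defn{Hurwitz moves} on the factorizations of a
Coxeter transformation into reflections. Kluitmann \cite{Klu87} studied this
action in connection with distinguished bases of simple elliptic
singularities. In representation theory, its transitivity is used to describe
the thick subcategories generated by exceptional sequences of coherent sheaves
on a weighted projective line \cite{BWY1,BWY2,BW}.

The purpose of this note is a simpler proof of the following two theorems of
Baumeister, Wegener and Yahiatene. The definitions are recalled in
Section~\ref{sec:notation}.

\begin{theorem}[{\cite[Theorem 1.1]{BWY2}}]\label{thm:main}
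Let $c$ be a Coxeter transformation of an extended Weyl system $(W,S)$ of
domestic or wild type. Then $c$ has reflection length $|S|$, and its
factorizations into $|S|$ reflections form a single Hurwitz orbit.
\end{theorem}

In the tubular case one has to pass to the hyperbolic cover, see \cite{BW}.

\begin{theorem}[{\cite[Theorem 1.2]{BWY2}}]\label{thm:cover}
The same conclusions hold for a Coxeter transformation in the hyperbolic cover
of an extended Weyl system of any type.
\end{theorem}

As in \cite{BWY2}, both theorems follow from a statement about the
\defn{extended Coxeter groups} of Looijenga and van der Lek
\cite{Loo80,Lek83}, which are the semidirect products of Coxeter groups with
their root lattices. For a star with its centre as the distinguished vertex,
this statement is \cite[Theorem 8.6]{BWY2}. We prove it for a diagram of any
shape.

\begin{theorem}\label{thm:general}
Let $(\cW,\cS)$ be the extended Coxeter system attached to a Coxeter system of
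finite rank with labels in $\{2,3,\infty\}$ and to any vertex of its diagram.
Then a Coxeter transformation of $(\cW,\cS)$ has reflection length $|\cS|$,
and its factorizations into $|\cS|$ reflections form a single Hurwitz orbit.
\end{theorem}

We keep the plan of \cite{BWY2}, which Wegener \cite{Weg20} had used for affine
Coxeter groups: project a factorization to the Coxeter group, arrange that the
projection ends with two equal reflections, and then look at translation parts.
The proof becomes simpler in three places.

First, \cite{BWY2} imports two results on the Hurwitz action in Coxeter groups.
One is the transitivity for parabolic Coxeter elements
\cite[Theorem 1.3]{BDSW14}, which extends a theorem of Igusa and Schiffler
\cite{IS10}. The other is a reduction of non-reduced factorizations
\cite[Lemma 2.3]{WY20}. Both are proved by removing the peaks of a path in the
Bruhat graph. A peak is removed there by a case distinction in a dihedral
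group, to which the problem is reduced by Dyer's theorems on reflection
subgroups and their Bruhat graphs \cite{Dye90,Dye91}. Our main observation is
that this machinery is unnecessary. \emph{The two neighbours of a peak each
arise from a reduced word for the peak by deleting one letter, and a single
Hurwitz move replaces the peak by the word with both letters deleted.} This
proves what we need of both results in one short argument
(Proposition~\ref{prop:coxeter}). The quantity minimized in that argument comes
from \cite{BDSW14}. So does the reordering of deletions along an increasing
path, which is also used in \cite[Section 5]{WY23}. We have not found the
application to peaks in the literature.

Second, the description of roots along the arms of the star in
\cite[Section 7]{BWY2} is replaced by a comparison of two norms
(Lemma~\ref{lem:root}). This is why the shape of the diagram no longer matters.

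Third, we obtain all the information on translation parts by evaluating an
affine map at one point. This replaces the calculus of translation vectors in
\cite[Section 3]{BWY2}. It also gives the reflection length, for which
\cite[Section 6]{BWY2} appeals to Scherk's theorem.

Baumeister, Burban, Neaime and Schwabe \cite[Theorem B]{BBNS} have extended
Theorems~\ref{thm:main} and~\ref{thm:cover} in another direction, to the
reflection groups of canonical type. Their proof, in \cite[Section 6]{BBNS},
also uses an epimorphism to a Coxeter group. Those groups may have roots of
different lengths, a case we do not treat.

\subsection*{Structure of the paper}
Section~\ref{sec:notation} contains the definitions and lists the textbook
facts that we use. In Section~\ref{sec:affine} we realize all the groups in
question by affine maps. Section~\ref{sec:root} consists of the lemma on roots,
and the theorems are proved in Section~\ref{sec:proof}.

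\section{Notation and basic facts}\label{sec:notation}

\subsection{The Coxeter system}\label{subsec:coxeter}
Let $(\oW,\oS)$ be a Coxeter system with $\oS=\{s_0,s_1,\dots,s_n\}$, $n\ge0$,
in which the order $m_{ij}$ of $s_is_j$ is $2$, $3$ or $\infty$ for $i\ne j$.
The vertex $0$ is distinguished; in \cite{BWY2} it has the label $1$. We write
$\ell$ for the length function with respect to $\oS$, and $\oT$ for the set of
conjugates of elements of $\oS$.

Let $\oV$ be the real vector space with basis $\alpha_0,\dots,\alpha_n$. It
carries the symmetric bilinear form with $(\alpha_i\mid\alpha_i)=2$ and with
$(\alpha_i\mid\alpha_j)=0,-1,-2$ for $m_{ij}=2,3,\infty$, respectively. In this
and every other space with a symmetric bilinear form, a vector $\beta$ with
$(\beta\mid\beta)=2$ defines the reflection
\[
s_\beta(x)=x-(\beta\mid x)\beta .
\]
The group $\oW$ acts on $\oV$ by $s_i\mapsto s_{\alpha_i}$. The set of
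\defn{roots} $\oPhi=\oW\{\alpha_0,\dots,\alpha_n\}$ lies in the \defn{root
lattice} $L=\bigoplus_i\ZZ\alpha_i$. The \defn{height} of a root is the sum of
its coordinates.

The following facts are the only results that we use without proof.
\begin{itemize}
\item[(C1)] The action of $\oW$ on $\oV$ is faithful, and
$\oT=\{s_\beta\mid\beta\in\oPhi\}$. The coordinates of a root are either all
$\ge0$, in which case the root is called \defn{positive}, or all $\le0$
\cite[5.3, 5.4, 5.7]{Hum90}.
\item[(C2)] We have $\ell(wt)\ne\ell(w)$ for $w\in\oW$ and $t\in\oT$, by parity.
A non-empty product of distinct elements of $\oS$ is not $1$, because $\oS$ is a
minimal generating set \cite[5.2, 5.5]{Hum90}.
\item[(C3)] (Strong exchange condition.) Let $w\in\oW$ and $t\in\oT$ with
$\ell(wt)<\ell(w)$. From any word in $\oS$ for $w$, reduced or not, one obtains
a word for $wt$ by deleting one letter \cite[5.8]{Hum90}.
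\end{itemize}

\subsection{The extended Weyl system and its hyperbolic cover}
\label{subsec:weyl}
In this subsection all $m_{ij}$ are finite and the diagram of $(\oW,\oS)$ is a
\defn{star} with centre $0$. That is, it consists of any number of paths that
start at $0$ and are otherwise disjoint. Put
\[
V=\oV\oplus\RR a,\qquad (a\mid V)=0,\qquad \alpha_{0^*}=\alpha_0+a .
\]
Let $S$ be the set of reflections of $V$ in
$\alpha_0,\dots,\alpha_n,\alpha_{0^*}$, and let $W=\langle S\rangle$. Then
$(W,S)$ is an \defn{extended Weyl system}. It is \defn{domestic} if the form on
$\oV$ is positive definite, and \defn{wild} if that form is non-degenerate of
signature $(n,1)$. It is \defn{tubular} if the form on $\oV$ is positive
semidefinite with a one-dimensional radical $\RR b$.

To define the \defn{hyperbolic cover} $(\tilde W,\tilde S)$, one extends the
form to a space $\tilde V$ with
\begin{align*}
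\tilde V&=V\oplus\RR a', & (\oV\mid a')&=0, & (a\mid a')&=1
&&\text{in the domestic and wild cases,}\\
\tilde V&=V\oplus\RR b', & (a\mid b')&=0, & (b\mid b')&=1
&&\text{in the tubular case.}
\end{align*}
The remaining values of the form will not matter. Then $\tilde S$ is the set of
reflections of $\tilde V$ in the same $n+2$ vectors, and
$\tilde W=\langle\tilde S\rangle$.

The \defn{reflections} of $W$ are the $W$-conjugates of the elements of $S$, and
likewise for $\tilde W$. In either group, a \defn{Coxeter transformation} is a
product
\[
s_{\alpha_1}\cdots s_{\alpha_n}\,s_{\alpha_0}s_{\alpha_{0^*}}
\]
for some numbering $1,\dots,n$ of the vertices other than $0$. We impose no
condition on the numbering, so it suffices to treat this one product.

\subsection{The Hurwitz action}
A \defn{reflection factorization} of $g$ is a tuple $(t_1,\dots,t_m)$ of
reflections with $t_1\cdots t_m=g$. The least possible $m$ is the
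\defn{reflection length} of $g$, and factorizations of that length are
\defn{reduced}. A \defn{Hurwitz move} replaces two adjacent entries $(t,t')$ by
\[
(t',\,t'tt')\qquad\text{or by}\qquad (tt't,\,t).
\]
These two moves are inverse to each other. The moves generate the
\defn{Hurwitz action} of the braid group on $m$ strands, and we write $\sim$
between tuples in the same orbit. Hurwitz moves preserve the product and commute
with group homomorphisms. In particular, a sequence of moves on the image of a
tuple under a homomorphism \defn{lifts} to the tuple itself.

\section{Extended Coxeter groups as groups of affine maps}\label{sec:affine}

\subsection{The extended Coxeter system}
Let $(\oW,\oS)$ be as in Subsection~\ref{subsec:coxeter}. The \defn{extended
Coxeter group} $\cW=\oW\ltimes L$ is the group of affine maps
$g\colon x\mapsto w(x+\lambda)$ of $\oV$ with $w\in\oW$ and $\lambda\in L$.
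Taking the linear part $\overline g=w$ is a homomorphism $\cW\to\oW$. For
$\beta\in\oPhi$ and $k\in\ZZ$ put
\begin{equation}\label{eq:affine}
s_{\beta,k}(x)=s_\beta(x+k\beta)=x-\bigl((\beta\mid x)+k\bigr)\beta .
\end{equation}
Then $s_{\beta,0}=s_\beta$, $s_{-\beta,-k}=s_{\beta,k}$ and
\begin{equation}\label{eq:translation}
s_{\beta,k}\,s_{\beta,l}(x)=x+(l-k)\beta .
\end{equation}

Let $s_{0^*}=s_{\alpha_0,1}$ and $\cS=\oS\cup\{s_{0^*}\}$. We call $(\cW,\cS)$ an
\defn{extended Coxeter system}; whether $\cS$ generates $\cW$ plays no role
below. Its set of \defn{reflections} $\cT$ consists of the $\cW$-conjugates of
the elements of $\cS$. Its \defn{Coxeter transformation}, again for an arbitrary
numbering, is
\[
c=s_1\cdots s_n\,s_0s_{0^*},\qquad\text{that is,}\qquad
c(x)=s_1\cdots s_n(x+\alpha_0).
\]
For $g$ as above we have
$gs_{\beta,k}g^{-1}=s_{w(\beta),\,k-(\beta\mid\lambda)}$. So the linear part of
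an element $t\in\cT$ lies in $\oT$, and if it is $s_\beta$, then $t=s_{\beta,k}$
for some $k\in\ZZ$.

\subsection{The affine action of an extended Weyl group}
The next lemma is a weak form of \cite[Proposition 5.2 and Theorem 5.3]{BWY2};
the tubular case is due to \cite{BW}. We prove it by the classical device of
reading roots as affine functions \cite{Mac72}.

\begin{lemma}\label{lem:embedding}
Let $G$ be an extended Weyl group of domestic or wild type, or the hyperbolic
cover of an extended Weyl group of any type. There is an injective homomorphism
$G\to\cW$ that sends the reflection in $\alpha_\nu$ to $s_\nu$ for all
$\nu\in\{0,\dots,n,0^*\}$.
\end{lemma}

\begin{proof}
If $G=W$ is domestic or wild, put $U=\oV$. If $G=\tilde W$ is tubular, put
$U=\oV\oplus\RR b'$. In both cases $U$ is non-degenerate, and $G$ is defined on
the space $U\oplus\RR a$ with radical $\RR a$. Identify this space with the space
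of all affine functions on $U$, by reading $u+ka$ as $x\mapsto(u\mid x)+k$. The
affine group of $U$ acts faithfully on these functions by
$f\mapsto f\circ g^{-1}$. If $s_{\beta,k}$ is defined on $U$ by
\eqref{eq:affine}, then
\[
f\circ s_{\beta,k}=f-(\beta\mid f)(\beta+ka)=s_{\beta+ka}(f)
\qquad\text{for all } f\in U\oplus\RR a .
\]
This identifies $G$ with the group of affine maps of $U$ generated by the
$s_{\alpha_i,0}$ and $s_{\alpha_0,1}$. Restriction to $\oV$ is the required
homomorphism, and for $U=\oV$ we are done.

In the tubular case, an element of the kernel fixes $0$. It therefore equals its
linear part, which lies in the group $H$ generated by the reflections of $U$ in
$\alpha_0,\dots,\alpha_n$. These reflections satisfy the Coxeter relations of
$\oW$, since any two of the $\alpha_i$ span a Euclidean plane. So $H$ is a
quotient of $\oW$, and by (C1) it acts faithfully on $\oV$. Hence the kernel is
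trivial.

For a domestic or wild cover it now suffices to show that the restriction
$\tilde W\to W$ is injective. If $g\in\tilde W$ fixes $V$ pointwise, then
$g(a')-a'\in V^\perp=\RR a$, say $g(a')=a'+\mu a$. Comparing the norms of $a'$
and $g(a')$ gives $\mu=0$.
\end{proof}

\section{A remark on roots}\label{sec:root}

\begin{lemma}\label{lem:root}
Let $\beta\in\oPhi$ have $\alpha_0$-coordinate $1$. If $(\beta\mid\alpha_i)\le0$
for $1\le i\le n$, then $\beta=\alpha_0$.
\end{lemma}

\begin{proof}
By (C1), $\lambda=\beta-\alpha_0$ is a non-negative combination of
$\alpha_1,\dots,\alpha_n$. Hence $(\beta\mid\lambda)\le0$ and
$(\alpha_0\mid\lambda)\le0$. The sum of these two numbers is
$(\beta\mid\beta)-(\alpha_0\mid\alpha_0)=0$, so both vanish. Thus the root
$s_0(\beta)$ equals $-\alpha_0+\lambda$, and (C1) forces $\lambda=0$.
\end{proof}

\section{Hurwitz transitivity for Coxeter transformations}\label{sec:proof}

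\subsection{Hurwitz moves in the Coxeter group}
We need two identities, both of which hold for involutions in any group. The
first is well known; see \cite{LR16,WY20}.

\begin{lemma}\label{lem:pair}
By Hurwitz moves, an adjacent pair $(t,t)$ in a tuple of reflections can be
shifted to any position, and it can be replaced by $(rtr,rtr)$ for any other
entry $r$. The other entries keep their values and their order.
\end{lemma}

\begin{proof}
We have $(r,t,t)\sim(t,trt,t)\sim(t,t,r)\sim(t,r,rtr)\sim(r,rtr,rtr)$.
\end{proof}

The \defn{path} of a tuple $(t_1,\dots,t_m)\in\oT^m$ is the sequence
$w_0,\dots,w_m$ with $w_0=1$ and $w_i=t_1\cdots t_i$. It determines the tuple.
Suppose that the two neighbours of $w_i$ arise by changing a word for $w_i$ in
two different places. The second identity says that a Hurwitz move makes both
changes at once.

\begin{lemma}\label{lem:square}
Let $0<i<m$, and let $A,B,C,x,x',y,y'\in\oW$ satisfy
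\[
w_i=AxByC,\qquad \{w_{i-1},w_{i+1}\}=\{Ax'ByC,\ AxBy'C\}.
\]
Then one Hurwitz move replaces $w_i$ by $Ax'By'C$ and fixes the rest of the path.
\end{lemma}

\begin{proof}
The two moves on $(t_i,t_{i+1})$ change only $w_i$. They replace it by
$w_{i-1}w_i^{-1}w_{i+1}$ and by $w_{i+1}w_i^{-1}w_{i-1}$, respectively. One of
these is $(Ax'ByC)(AxByC)^{-1}(AxBy'C)=Ax'By'C$.
\end{proof}

The following statement is known, as the combination of
\cite[Theorem 1.3]{BDSW14} and \cite[Lemma 2.3]{WY20}. Besides the two
identities, our proof uses only (C2) and (C3), so it is valid in every Coxeter
system.

\begin{proposition}\label{prop:coxeter}
Every factorization $(t_1,\dots,t_m)\in\oT^m$ of $s_1\cdots s_n$ satisfies
\[
(t_1,\dots,t_m)\sim(s_1,\dots,s_n,r_1,r_1,\dots,r_d,r_d)
\]
for some $d\ge0$ and $r_1,\dots,r_d\in\oT$.
\end{proposition}

\begin{proof}
We use induction on $m$. Choose the tuple within its orbit so that
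$\sum_i\ell(w_i)$ is minimal. If $t_i=t_{i+1}$ for some $i$, shift this pair to
the end by Lemma~\ref{lem:pair} and apply the induction hypothesis to the other
$m-2$ entries. So we may assume that $w_{i-1}\ne w_{i+1}$ for $0<i<m$.

Suppose that some $w_i$ is longer than both $w_{i-1}$ and $w_{i+1}$, and fix a
reduced word for $w_i$. By (C3), each of the two neighbours arises from this word
by deleting one letter. The two positions differ because $w_{i-1}\ne w_{i+1}$. By
Lemma~\ref{lem:square} with $x'=y'=1$, a Hurwitz move replaces $w_i$ by the word
with both letters deleted. This contradicts minimality.

Since $w_0=1$, and adjacent members of the path have different lengths, it
follows that $\ell(w_0)<\ell(w_1)<\dots<\ell(w_m)$. By (C3), the elements
$w_{m-1},\dots,w_0$ arise from the word $s_1\cdots s_n$ by deleting one letter at
a time, and by (C2) no letter is left at the end. Thus $m=n$, and the path builds
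the word $s_1\cdots s_n$ by inserting its letters in some order. The two
neighbours of $w_i$ differ from it by the removal of one letter and by the
insertion of another. So by Lemma~\ref{lem:square}, a Hurwitz move interchanges
any two consecutive insertions. We can therefore reach the order
$s_1,\dots,s_n$, which gives the path of the tuple $(s_1,\dots,s_n)$.
\end{proof}

\subsection{Hurwitz moves in the extended Coxeter group}
We use two immediate consequences of the formulas in Section~\ref{sec:affine}.
The first is that $c(-\alpha_0)=0$. The second follows from \eqref{eq:affine}:
\begin{equation}\label{eq:coordinate}
\text{if $t\in\cT$ and $\overline t=s_i$, then $t$ changes only the
$\alpha_i$-coordinate of a point of $\oV$.}
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
Let $\mathbf t\in\cT^m$ be a factorization of $c$ with $m\le n+2$. We show that
$m=n+2$ and $\mathbf t\sim(s_1,\dots,s_n,s_0,s_{0^*})$.

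The linear parts of the entries form a factorization of
$\overline c=s_1\cdots s_n$. Apply Proposition~\ref{prop:coxeter} to it and lift
the moves. If $d=0$, then $c$ preserves the $\alpha_0$-coordinate by
\eqref{eq:coordinate}, contrary to $c(-\alpha_0)=0$. Hence $d=1$ and $m=n+2$, and
the orbit of $\mathbf t$ contains a tuple of the form
\begin{equation}\label{eq:form}
(t_1,\dots,t_n,\,s_{\beta,k},\,s_{\beta,l})
\quad\text{with $\overline{t_i}=s_i$ for all $i$, and $\beta$ a positive root.}
\end{equation}
Choose such a tuple with $\beta$ of minimal height. Evaluating its product at
$-\alpha_0$ and using \eqref{eq:translation}, we get
\begin{equation}\label{eq:evaluate}
t_1\cdots t_n\bigl((l-k)\beta-\alpha_0\bigr)=0 .
\end{equation}
By \eqref{eq:coordinate}, the $\alpha_0$-coordinate of $(l-k)\beta$ is $1$. The
$\alpha_0$-coordinate of $\beta$ is a non-negative integer, so it equals $1$, and
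$l=k+1$.

Suppose that $(\beta\mid\alpha_i)>0$ for some $i\ge1$. Then the root $s_i(\beta)$
has smaller height than $\beta$, and it is positive because its
$\alpha_0$-coordinate is still $1$. In $\oW$, Lemma~\ref{lem:pair} gives
\[
(s_1,\dots,s_n,s_\beta,s_\beta)\sim
(s_1,\dots,s_n,s_{s_i(\beta)},s_{s_i(\beta)}).
\]
The form \eqref{eq:form} is a condition on linear parts only. Lifting these moves
therefore yields a tuple of that form with $s_i(\beta)$ in place of $\beta$,
contrary to minimality. By Lemma~\ref{lem:root} we conclude that
$\beta=\alpha_0$.

Now \eqref{eq:evaluate} reads $t_1\cdots t_n(0)=0$. By \eqref{eq:coordinate}, no
factor can undo a change made by another one. So every $t_i$ fixes $0$, which
means that $t_i=s_i$. Our tuple is thus
\[
(s_1,\dots,s_n,\,s_{\alpha_0,k},\,s_{\alpha_0,k+1}).
\]
By \eqref{eq:translation}, the two Hurwitz moves on the last two entries replace
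$k$ by $k+1$ and by $k-1$. Hence we can reach $k=0$, which is the tuple
$(s_1,\dots,s_n,s_0,s_{0^*})$.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:cover}]
The embedding of Lemma~\ref{lem:embedding} sends reflections to reflections, and
it sends the Coxeter transformation to $c$. Consider a factorization of the
Coxeter transformation into at most $n+2=|S|$ reflections. By
Theorem~\ref{thm:general}, it has exactly $n+2$ entries, and some sequence of
Hurwitz moves takes its image to $(s_1,\dots,s_n,s_0,s_{0^*})$. By injectivity,
the same moves take the factorization itself to
$(s_{\alpha_1},\dots,s_{\alpha_n},s_{\alpha_0},s_{\alpha_{0^*}})$.
\end{proof}

\end{document}
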